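\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\dist{{\rm d_{BM}}}
\def\Ill{{\mathcal I}}
\def\Inter{{\rm Int\,}}

\begin{document}

\title[Illumination within distance $3/2$ of the cube]{The illumination conjecture holds within\\ Banach--Mazur distance $3/2$ of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livshyts and Tikhomirov proved that a convex body in $\R^n$ other than a parallelotope can be illuminated in $2^n-1$ directions if its Banach--Mazur distance to the cube is at most $1+\delta(n)$, for some unspecified $\delta(n)>0$. We prove the same conclusion, in every dimension, whenever the distance is less than $3/2$. For centrally symmetric bodies in this range and $n\geq4$, we obtain the sharp bound $2^n-2$. We also prove a stability result: a body in this range whose illumination number is close to $2^n$ lies in a parallelotope and contains all but a few of its vertices.
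\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\R^n$ be a convex body, that is, a compact convex set with non-empty interior. A vector $u$ {\it illuminates} a point $x\in\partial B$ if $x+tu\in\Inter B$ for some $t>0$. The {\it illumination number} $\Ill(B)$ is the least number of vectors (directions) which together illuminate all of $\partial B$. It equals the least number of smaller positive homothets of $B$ that cover $B$. The following problem goes back to \cite{Levi,H57}; see \cite{BK} for a survey.

\begin{conjecture}[Levi--Hadwiger--Gohberg--Markus]
Every convex body $B\subset\R^n$ satisfies $\Ill(B)\leq2^n$, with equality only for parallelotopes.
\end{conjecture}

Following the improvements of the classical general estimate in \cite{HSTV,CHMT}, Gorodzha \cite{G} recently proved that
$$\Ill(B)\leq 2^n\big(n\log n+n\log\log n+O(n)\big),$$
and settled the fractional version of the conjecture. The planar case is due to Levi \cite{Levi}. In $\R^3$, the inequality $\Ill(B)\leq8$ was proved by Aiger, Har-Peled and \v Zu\v zi\'c \cite{AHZ}. The equality case is open even there; Wu \cite{Wu} has settled it for bodies with five pairwise antipodal points. The conjecture is known for $1$-symmetric bodies \cite{T,SV}. For those among them which are not parallelotopes, Sun and Vritsiou \cite{SV} obtained the bound $2^n-2$ for $n\geq3$, and Rotem, Schejter and Slomka \cite{RSS} lowered it to $3\cdot2^{n-2}+1$ for $n\geq4$.

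\medskip

This note concerns the local form of the problem. Let $B_\infty^n=[-1,1]^n$. The Banach--Mazur distance $\dist(B,B_\infty^n)$ is the infimum of those $\lambda\geq1$ for which some affine image of $B$ contains $B_\infty^n$ and is contained in a translate of $\lambda B_\infty^n$. Livshyts and Tikhomirov \cite{LT} showed that for each $n\geq 3$ there is $\delta(n)>0$ such that $1\neq\dist(B,B_\infty^n)\leq1+\delta(n)$ implies $\Ill(B)\leq2^n-1$. Their proof relies on compactness and on estimates of solid angles, and the resulting $\delta(n)$ is not explicit and depends on the dimension. We know of no later quantitative version. Our main result gives an explicit radius which is the same in all dimensions.

\begin{theor}\label{t: main}
Let $n\geq2$, and let $B\subset\R^n$ be a convex body with $\dist(B,B_\infty^n)<3/2$. If $B$ is not a parallelotope, then $\Ill(B)\leq2^n-1$.
\end{theor}

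This is the case $\lambda=3/2$, $k=0$ of the next theorem, which also describes the bodies whose illumination number is nearly maximal.

\begin{theor}\label{t: stability}
Let $n\geq2$ and $1<\lambda\leq3/2$, and let $B\subset\R^n$ be a convex body with $\dist(B,B_\infty^n)<\lambda$. Write $\Ill(B)=2^n-k$, and assume that
$$8nk\leq 2^{(3-2\lambda)(n-1)/4}.$$
Then $B$ is contained in a parallelotope $P$ such that the number $N$ of vertices of $P$ lying outside $B$ satisfies $k\leq N\leq2nk$.
\end{theor}

Central symmetry saves one more direction.

\begin{theor}\label{t: symmetric}
Let $n\geq4$, and let $B\subset\R^n$ be a centrally symmetric convex body with $\dist(B,B_\infty^n)<3/2$. If $B$ is not a parallelotope, then $\Ill(B)\leq2^n-2$.
\end{theor}

We take from \cite{LT} the idea of replacing two adjacent light sources of the cube by a single one, while tilting their neighbors. We find the pair in a different way, using neither solid angles nor the pseudo-vertices of \cite{LT}. For each coordinate direction, take a longest chord of $B$ and two parallel supporting hyperplanes at its endpoints. (This is a classical device, which is applied to illumination in \cite{Wu}, for example.) The gaps between $B$ and the two hyperplanes are convex functions with a common zero. If they do not both vanish on a certain central cube, then a subgradient at a point where the gap is largest selects an edge along which two sources can be merged. If they vanish there for every coordinate direction, then the hyperplanes bound a parallelotope, and a vertex of it that is missing from $B$ allows us to discard a source.

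\begin{rem}
The bounds in Theorems~\ref{t: main} and~\ref{t: symmetric} are attained arbitrarily close to the cube; for the first one this was observed in \cite{LT}. Indeed, if $B$ is contained in a parallelotope $P$, then no direction illuminates two points of $B$ lying on opposite facets of $P$. Hence
\begin{equation}\label{eq: lower}
\Ill(B)\geq\big|\{\mbox{vertices of $P$ which belong to $B$}\}\big|.
\end{equation}
It remains to truncate the cube slightly at one vertex, or at two opposite vertices. The regular hexagon, and also a square truncated at two opposite vertices, need three directions, so the bound $2^n-2$ fails for $n=2$. For $n=3$, see Remark~\ref{r: three}.
\end{rem}

\begin{rem}
We do not claim that the radius $3/2$ is optimal: according to the conjecture, Theorem~\ref{t: main} needs no restriction on the distance at all. The non-strict bound $\Ill(B)\leq2^n$ is elementary when $\dist(B,B_\infty^n)<2$; see \eqref{eq: trivial} below. We have not been able to settle the equality case for distances in $[3/2,2)$.
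\end{rem}

\section{Notation and preliminaries}

We write $e_1,e_2,\dots$ for the standard basis vectors and $\langle\cdot,\cdot\rangle$ for the standard inner product. The map $\pi_i:\R^n\to\R^{n-1}$ deletes the $i$-th coordinate, and $\pi:=\pi_n$. From now on, all cubes are closed and have edges parallel to the coordinate axes. We set
$$R:=[1/4,3/4]^{n-1}.$$
Distances between vertices in $\{0,1\}^m$ are Hamming distances. Vertices at distance $1$ are {\it neighbors}, and a set of vertices is {\it $d$-separated} if any two of its elements are at distance at least $d$.

It is convenient to apply the definition of illumination to all points of $B$, so that interior points are illuminated by every vector. The zero vector illuminates no boundary point, and it can be discarded if it occurs in a construction. The set of points illuminated by a given vector is relatively open in $B$.

Given $\lambda>1$, we say that $B$ is {\it in a $\lambda$-position} if
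\begin{itemize}
\item $B\subset[0,1]^n$, and $B$ meets each of the $2n$ facets of $[0,1]^n$;
\item $\Inter B$ contains a cube $Q$ of side $1/\lambda$.
\end{itemize}
These conditions are preserved by permutations of the coordinates and by the reflections $x_i\mapsto1-x_i$. We use these symmetries freely, as well as the affine invariance of $\Ill$.

\begin{lemma}\label{l: position}
If $\dist(B,B_\infty^n)<\lambda$, then some affine image of $B$ is in a $\lambda$-position. If $B$ is in a $\lambda$-position and $A$ is any cube of side $1/\lambda$, then there is a vector $u(A)$ which illuminates every point of $B$ lying in
$$\bigcup_{0<t\leq1}\big(tA+(1-t)B\big).$$
\end{lemma}
\begin{proof}
After an affine map, $B$ lies in $[0,1]^n$ and contains a cube of side greater than $1/\lambda$. Translate and rescale each coordinate so that the smallest coordinate box containing $B$ becomes $[0,1]^n$. All the scaling factors are at least $1$. Hence the new body contains a box whose sides all exceed $1/\lambda$, which proves the first assertion.

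For the second, choose $u=u(A)$ so that $A+u=Q$. If $x=ta+(1-t)b$ with $a\in A$, $b\in B$ and $0<t\leq1$, then $x+tu=t(a+u)+(1-t)b\in\Inter B$.
\end{proof}

In particular, covering $[0,1]^n$ by $2^n$ cubes of side $1/2$ shows that
\begin{equation}\label{eq: trivial}
\Ill(B)\leq2^n\quad\mbox{whenever }\dist(B,B_\infty^n)<2.
\end{equation}
We also need a standard checksum construction from coding theory.

\begin{lemma}\label{l: code}
Every set $W\subset\{0,1\}^m$ has a $3$-separated subset with at least $|W|/(2m)$ elements, and a $4$-separated subset with at least $|W|/(4m)$ elements.
\end{lemma}
\begin{proof}
Split $W$ into $2m$ classes according to the residue of $\sum_j jv_j$ modulo $2m$. Changing one or two coordinates of $v$ changes this sum by a non-zero integer of absolute value less than $2m$, so each class is $3$-separated. Splitting each class further by the parity of $\sum_jv_j$ gives $4m$ classes which are $4$-separated.
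\end{proof}

\section{High-level structure of the proof}

Here we state three lemmas and deduce the theorems from them. The lemmas are proved in the next section. In all three, $n\geq2$, $1<\lambda\leq3/2$, and $B\subset\R^n$ is a convex body in a $\lambda$-position. We put
$$s:=\frac1\lambda\geq\frac23,\qquad \ell:=\frac{\lambda-1}2\leq\frac14,\qquad \varphi:=\frac{3-2\lambda}4\in\Big[0,\frac14\Big).$$
For $v\in\{0,1\}^{n-1}$, define the {\it corner}
$$C_v:=\big\{y\in[0,1]^{n-1}:\ \|y-v\|_\infty<\ell\big\},$$
and call $B\cap\pi^{-1}(C_v)$ the {\it column} of $v$. This is the part of $B$ near the edge $\{v\}\times[0,1]$ of the unit cube. The standard illumination of the cube spends two directions on each such edge. The first lemma says that we can do without these two directions, leaving only the column unlit.

\begin{lemma}\label{l: columns}
Let $E\subset\{0,1\}^{n-1}$, and assume one of the following:
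\begin{itemize}
\item[(a)] $E$ is $4$-separated;
\item[(b)] $B$ is centrally symmetric, $n\geq4$, $\lambda=3/2$, and $E$ consists of two opposite vertices.
\end{itemize}
Then $2^n-2|E|$ directions suffice to illuminate all points of $B$ outside the columns of the vertices in $E$.
\end{lemma}

Call $v\in\{0,1\}^{n-1}$ {\it good} if every compact subset of its column can be illuminated by a single direction. The points of $B$ left unlit in Lemma~\ref{l: columns} form a compact set. Since the corners have disjoint closures, the part of this set in each column is compact as well. Therefore
\begin{equation}\label{eq: saving}
\Ill(B)\leq2^n-|E|\quad\mbox{if $E$ is as in Lemma~\ref{l: columns} and all $v\in E$ are good.}
\end{equation}

The cube itself has no good vertices, and the next definition isolates the reason. We say that $B$ is {\it flat in direction $i$} if there is an affine function $f_i:\R^n\to\R$, strictly increasing in $x_i$, such that $0\leq f_i\leq1$ on $B$ and
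\begin{equation}\label{eq: flat}
\big\{x\in\R^n:\ \pi_i(x)\in R,\ 0<f_i(x)<1\big\}\subset\Inter B.
\end{equation}
In this case $f_i(B)=[0,1]$, and $B$ has two parallel facets whose projections both contain $R$. The following lemma is the key step.

\begin{lemma}\label{l: not flat}
If $B$ is not flat in direction $n$, then there are at least $2^{\lfloor\varphi(n-1)\rfloor}$ good vertices. In particular, there is at least one.
\end{lemma}

The last lemma deals with bodies that are flat in all directions.

\begin{lemma}\label{l: flat}
Assume that $B$ is flat in every direction $i\leq n$. Then the affine map $F:=(f_1,\dots,f_n)$ is invertible, so that $P:=F^{-1}([0,1]^n)$ is a parallelotope containing $B$. Moreover, $\Ill(B)\leq2^n-|V|$ for every $3$-separated set $V\subset\{0,1\}^n\setminus F(B)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t: stability}]
Put $B$ in a $\lambda$-position. Suppose that $B$ is not flat in some direction, which we may take to be $n$. By Lemmas~\ref{l: not flat} and~\ref{l: code}, there is a $4$-separated set $E$ of good vertices with
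$$|E|\geq\frac{2^{\lfloor\varphi(n-1)\rfloor}}{4(n-1)}>\frac{2^{\varphi(n-1)}}{8n}\geq k.$$
This contradicts \eqref{eq: saving}.

Hence $B$ is flat in every direction. Let $P$ be the parallelotope from Lemma~\ref{l: flat}, so that $N=|\{0,1\}^n\setminus F(B)|$. By Lemma~\ref{l: code}, we can apply Lemma~\ref{l: flat} to a set $V$ with $|V|\geq N/(2n)$. This gives $N\leq2nk$. The inequality $k\leq N$ follows from \eqref{eq: lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
By \eqref{eq: trivial}, $\Ill(B)\leq2^n$. If equality holds, then Theorem~\ref{t: stability} applies with $\lambda=3/2$ and $k=0$. Thus $B$ lies in a parallelotope and contains all of its vertices, so $B$ is that parallelotope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: symmetric}]
Put $B$ in a $3/2$-position. Since $B$ meets all facets of $[0,1]^n$, its center is $(1/2,\dots,1/2)$. Consequently, the vertex opposite to a good vertex is good. If $B$ is not flat in some direction, say $n$, then Lemma~\ref{l: not flat} provides two opposite good vertices, and \eqref{eq: saving} gives $\Ill(B)\leq2^n-2$.

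Otherwise, let $F$ be as in Lemma~\ref{l: flat}. The body $F(B)$ is centrally symmetric and meets all facets of $[0,1]^n$, so it too has center $(1/2,\dots,1/2)$. It is not the whole cube, and hence it misses two opposite vertices. These form a $3$-separated set, and Lemma~\ref{l: flat} gives $\Ill(B)\leq2^n-2$.
\end{proof}

\begin{rem}\label{r: three}
For $n=3$, Theorem~\ref{t: symmetric} holds with $4/3$ in place of $3/2$. Indeed, let $B$ be in a $4/3$-position. Four cubes of side $3/4$ cover all points of $B$ which project into $[1/4,1]\times[0,3/4]$ or $[0,3/4]\times[1/4,1]$. The other points project into $[0,1/4)^2\cup(3/4,1]^2$. A $4/3$-position is also a $3/2$-position, so this yields the conclusion of Lemma~\ref{l: columns}(b). The rest of the proof is unchanged.
\end{rem}

\section{Proofs of Lemmas~\ref{l: columns}--\ref{l: flat}}

\subsection{Proof of Lemma~\ref{l: columns}}

We first construct the tilted directions. The point of the construction is to use not only the cube $Q$, but also a point at which $B$ touches a facet of $[0,1]^n$.

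\begin{Claim}\label{c: tilt}
For each $j\leq n-1$, two directions suffice to illuminate all $x\in B$ such that $x_j\geq\ell$ and $x_i\leq1-s$ for all $i\notin\{j,n\}$.
\end{Claim}
\begin{proof}
We may assume that $j=1$. Choose $b\in B$ with $b_1=0$. For $\iota\in\{0,1\}$, put
$$D^\iota:=\Big[\ell,\ell+\frac12\Big]\times\Big[0,\frac12\Big]^{n-2}\times\Big[\frac\iota2,\frac{\iota+1}2\Big],\qquad A^\iota:=b+2s(D^\iota-b).$$
Then $A^\iota$ is a cube of side $s$, and $D^\iota=tA^\iota+(1-t)b$ with $t=1/(2s)\in(0,1)$. By Lemma~\ref{l: position}, the vector $u(A^\iota)$ illuminates $B\cap(A^\iota\cup D^\iota)$.

In the first coordinate, both $A^0$ and $A^1$ project onto $[2s\ell,2s\ell+s]=[1-s,1]$. For $1<i<n$, their projection to the $i$-th axis is
$$\big[-(2s-1)b_i,\ s-(2s-1)b_i\big]\supset[0,1-s],$$
since $0\leq b_i\leq1$. In the last coordinate, their projections together cover $b_n+2s([0,1]-b_n)\supset[0,1]$. Thus a point $x$ as in the claim belongs to $A^0\cup A^1$ if $x_1\geq1-s$. If instead $\ell\leq x_1<1-s$, then $x\in D^0\cup D^1$, because $1-s<1/2$.
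\end{proof}

\noindent{\it Case} (a). Call $w\in\{0,1\}^{n-1}$ {\it ordinary} if it is at distance at least $2$ from every vertex in $E$. We assign two directions to each vertex $w\notin E$, which makes $2^n-2|E|$ directions in total.

If $w$ is ordinary, cover the set $\{x\in[0,1]^n:\|\pi(x)-w\|_\infty\leq s\}$ by two cubes of side $s$, and take the two vectors given by Lemma~\ref{l: position}. Otherwise, $w$ is a neighbor of exactly one $v\in E$. Reflect the coordinates so that $v=0$ and $w=e_j$, and take the two directions from Claim~\ref{c: tilt}.

Let $x\in B$ be a point illuminated by none of these directions, and consider
$$\Sigma:=\big\{w\in\{0,1\}^{n-1}:\ \|\pi(x)-w\|_\infty\leq s\big\}.$$
This is a product of non-empty subsets of $\{0,1\}$, so it is connected by edges of the cube. It contains no ordinary vertex, so each of its elements is within distance $1$ of some vertex in $E$. As $E$ is $4$-separated, this vertex is the same for any two neighbors in $\Sigma$, and hence for all of $\Sigma$. We may assume that it is $0$.

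Then no vertex in $\Sigma$ has two coordinates equal to $1$. Therefore at most one of $x_1,\dots,x_{n-1}$ is greater than or equal to $1-s$. Let $x_j$ be the largest of these coordinates. If $x_j\geq\ell$, then $x$ would be illuminated by a direction assigned to $e_j$. Thus $x_j<\ell$, and $x$ lies in the column of $0\in E$.

\smallskip

\noindent{\it Case} (b). We may assume that $E=\{0,\mathbf 1\}$, where $\mathbf 1=(1,\dots,1)$. For $w\in\{0,1\}^{n-1}$, let
$$H_w:=\{x\in B:\ \|\pi(x)-w\|_\infty\leq1/2\}.$$
These sets cover $B$, and each of them can be illuminated in two directions. We assign two such directions to each $w\notin E$, making a special choice for the neighbors of $0$ and $\mathbf 1$.

The center of $B$ is $(1/2,\dots,1/2)$. Replacing $Q$ by the Minkowski average of $Q$ and its reflection in the center, we may assume that $Q=[1/6,5/6]^n$. For $w=e_1$, take $u(A^0)$ and $u(A^1)$, where now
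$$A^\iota:=\Big[\frac13,1\Big]\times\Big[-\frac16,\frac12\Big]^{n-1}+\frac{2\iota}3e_n.$$
These two cubes cover $H_{e_1}$. Moreover, the cubes
$$\frac12A^\iota+\frac12Q=\Big[\frac14,\frac{11}{12}\Big]\times\Big[0,\frac23\Big]^{n-1}+\frac\iota3e_n,\qquad\iota\in\{0,1\},$$
cover $\{x\in H_0:x_1\geq1/4\}$. By Lemma~\ref{l: position}, the same two directions illuminate this set too.

Make the analogous choice for the other neighbors of $0$, and the reflected choice for the neighbors of $\mathbf 1$. There is no conflict, since $0$ and $\mathbf 1$ are at distance $n-1\geq3$. The only points of $H_0\cup H_{\mathbf 1}$ that can remain unlit are those in the columns of $0$ and $\mathbf 1$.
\qed

\subsection{Proof of Lemma~\ref{l: not flat}}

The lemma follows from the next claim by a short count.

\begin{Claim}\label{c: halfspace}
If $B$ is not flat in direction $n$, then there is $\alpha\in\R^{n-1}\setminus\{0\}$ with the following property. Let $U\subset B$ be such that $\pi(U)$ lies in a cube of side less than $1/4$, and
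\begin{equation}\label{eq: beyond}
\langle\alpha,\pi(x)\rangle>\max_{y\in R}\langle\alpha,y\rangle\quad\mbox{for all }x\in U.
\end{equation}
Then $U$ can be illuminated by a single direction.
\end{Claim}
\begin{proof}
Put $K:=\pi(B)$. Suppose first that some $w\in R$ is not in $\Inter K$. Choose $\alpha\neq0$ with $\langle\alpha,y\rangle\leq\langle\alpha,w\rangle$ for all $y\in K$. Then \eqref{eq: beyond} forces $U$ to be empty, and there is nothing to prove. We may therefore assume that $R\subset\Inter K$.

Let $[p,p+\omega e_n]$, $\omega>0$, be a longest chord of $B$ parallel to $e_n$. Then $\omega e_n$ is a boundary point of $B-B$, while $0$ is an interior point. So there is a linear functional $z$ with $z(\omega e_n)=1$ and $z\leq1$ on $B-B$. Put $f(x):=z(x-p)$. Applying the inequality $z\leq1$ to $x-p$ and to $p+\omega e_n-x$, where $x\in B$, we get
$$0\leq f\leq1\ \mbox{ on }B,\qquad f(p)=0,\qquad f(p+\omega e_n)=1.$$
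For $y\in K$, define the two gaps
\begin{align*}
g^-(y)&:=\min\{f(x):\ x\in B,\ \pi(x)=y\},\\
g^+(y)&:=\min\{1-f(x):\ x\in B,\ \pi(x)=y\}.
\end{align*}
These functions are convex and non-negative on $K$, and both vanish at $o:=\pi(p)$. They are continuous on $\Inter K$, so for every $x\in\R^n$ with $\pi(x)\in\Inter K$ we have
\begin{equation}\label{eq: interior}
g^-(\pi(x))<f(x)<1-g^+(\pi(x))\quad\Longrightarrow\quad x\in\Inter B.
\end{equation}

Let $M$ be the maximum of $\max(g^-,g^+)$ on $R$. If $M=0$, then \eqref{eq: interior} shows that $B$ is flat in direction $n$. Hence $M>0$. Replacing $f$ by $1-f$ if necessary, which interchanges $g^-$ and $g^+$, we may assume that $g^+(w)=M$ for some $w\in R$. Let $\alpha$ be a subgradient of $g^+$ at the interior point $w$ of $K$:
$$g^+(y)\geq M+\langle\alpha,y-w\rangle\quad\mbox{for all }y\in K.$$
Since $g^+(o)=0$, we have $\alpha\neq0$. If $U$ is as in the claim, then \eqref{eq: beyond} gives $g^+\geq M$ on $\pi(U)$, and therefore
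\begin{equation}\label{eq: room}
0\leq f(x)\leq1-M\quad\mbox{for all }x\in U.
\end{equation}

Choose $\gamma\in(0,1/2)$ such that $\pi(U)$ lies in a cube of side $\gamma/2$, and put
$$T:=(1-\gamma)o+\gamma R.$$
This is a cube of side $\gamma/2$ contained in $\Inter K$. By convexity, both $g^-$ and $g^+$ are at most $\gamma M$ on $T$. Choose a vector $u\in\R^n$ as follows. Its first $n-1$ coordinates are such that $\pi(U+u)\subset T$. Its last coordinate is such that $f(x+u)=f(x)+M/2$ for all $x$; this is possible because $f$ is not constant along $e_n$. By \eqref{eq: room}, every $x\in U$ satisfies
$$\gamma M<\frac M2\leq f(x+u)\leq1-\frac M2<1-\gamma M.$$
Now \eqref{eq: interior} gives $U+u\subset\Inter B$, so $u$ illuminates $U$.
\end{proof}

Let $\alpha$ be given by the claim. After reflecting some of the first $n-1$ coordinates and rescaling $\alpha$, we may assume that $\alpha_j\geq0$ for all $j$ and $\sum_j\alpha_j=1$. Then $\max_{y\in R}\langle\alpha,y\rangle=3/4$.

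Let $J$ be a set of $\lfloor\varphi(n-1)\rfloor$ indices carrying the smallest coordinates of $\alpha$, so that $\sum_{j\in J}\alpha_j\leq\varphi$. There are $2^{|J|}$ vertices $v\in\{0,1\}^{n-1}$ with $v_j=1$ for all $j\notin J$. For each of them and for every $y\in C_v$,
$$\langle\alpha,y\rangle\geq\sum_{j\notin J}\alpha_jy_j>(1-\varphi)(1-\ell)=\frac34+\frac{(3-2\lambda)(\lambda-1)}8\geq\frac34.$$
Furthermore, any compact subset of $C_v$ lies in a cube of side strictly less than $\ell$, and $\ell\leq1/4$. By Claim~\ref{c: halfspace}, all these vertices are good.
\qed

\subsection{Proof of Lemma~\ref{l: flat}}

We first check that the hyperplanes $\{f_i=0\}$ and $\{f_i=1\}$ cannot be tilted too much.

\begin{Claim}\label{c: slope}
The map $F$ is invertible. Moreover, for $x\in[0,1]^n$ and $i\leq n$, we have $f_i(x)>0$ if $x_i\geq1/2$, and $f_i(x)<1$ if $x_i\leq1/2$.
\end{Claim}
\begin{proof}
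Write $f_i(x)=\big(x_i-h_i(\pi_i(x))\big)/\omega_i$, where $\omega_i>0$ and $h_i$ is affine. The cube $Q$ lies in the open slab $\{0<f_i<1\}$, so $\omega_i>s\geq2/3$. By \eqref{eq: flat} and the inclusion $B\subset[0,1]^n$,
$$0\leq h_i\leq1-\omega_i\quad\mbox{on }R.$$
The oscillation of $h_i$ on $R$ equals $\|\nabla h_i\|_1/2$, whence $\|\nabla h_i\|_1\leq2(1-\omega_i)<1$. The linear part of $F$ is thus strictly diagonally dominant, and so it is invertible.

Every point of $[0,1]^{n-1}$ is within $\ell_\infty$-distance $1/4$ of $R$. Hence, on $[0,1]^{n-1}$,
$$h_i\leq\frac32(1-\omega_i)<\frac12\qquad\mbox{and}\qquad h_i+\omega_i\geq\omega_i-\frac{1-\omega_i}2>\frac12.$$
This gives the second assertion.
\end{proof}

For $w\in\{0,1\}^n$, let $B_w:=\{x\in B:\|x-w\|_\infty\leq1/2\}$. These $2^n$ compact pieces cover $B$, and by Lemma~\ref{l: position} each can be illuminated by one direction. Since $V$ is $3$-separated, the Hamming balls of radius $1$ around its elements are disjoint. It therefore suffices to show that, for each $v\in V$, the $n+1$ pieces indexed by $v$ and its neighbors can be illuminated by $n$ directions.

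Replacing $x_i$ by $1-x_i$ and $f_i$ by $1-f_i$ whenever $v_i=1$, we may assume that $v=0$. As $0\notin F(B)$, the function $\max_if_i$ is positive on $B$. By Claim~\ref{c: slope}, $f_i$ is positive on $B_{e_i}$. By compactness, there is $\varepsilon>0$ such that
$$\max_{i\leq n}f_i>\varepsilon\ \mbox{ on }B_0,\qquad f_i>\varepsilon\ \mbox{ on }B_{e_i}\quad(i\leq n).$$
For each $i$, define $u^i\in\R^n$ by the conditions
$$\pi_i(u^i)=(1/4,\dots,1/4),\qquad f_i(x+u^i)=f_i(x)-\varepsilon\quad\mbox{for all }x.$$
Suppose that $x\in B_0\cup B_{e_i}$ and $f_i(x)>\varepsilon$. Then $\pi_i(x)\in[0,1/2]^{n-1}$, so $\pi_i(x+u^i)\in R$. Also $0<f_i(x+u^i)<1$. By \eqref{eq: flat}, $u^i$ illuminates $x$. By the choice of $\varepsilon$, the vectors $u^1,\dots,u^n$ thus illuminate all of $B_0\cup B_{e_1}\cup\dots\cup B_{e_n}$.
\qed

\end{document}
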